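\documentclass{article}

\usepackage{amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\PM}{{\bf P}M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\parindent0pt

\title{\bf Periods and localization in quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} A short proof is given of Reineke's formula for the Euler characteristic of projectivized moduli of
simple quiver representations. The moduli are stratified by period, and each period is treated by a single torus action
with finitely many fixed points. Only the stratum of maximal period is found to contribute.
\end{abstract}

\section{Introduction}\label{introduction}

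A torus action computes the Euler characteristic of a moduli space at once if its fixed points are finite in number.
For the projectivized moduli $\PM_d^{simp}(Q)$ of simple representations of a quiver $Q$, the torus rescaling the arrows
is in general too small for this. M.~Reineke \cite{R} nevertheless proved that their Euler characteristic counts the
primitive cycles of dimension vector $d$ up to rotation. He identified the fixed point components with moduli spaces for
infinite covering quivers, localized again in each of these, and continued until only cycles remained.\\[2ex]
This method was extended to stable representations by T.~Weist \cite{W}, and the description of the fixed points to more
general quotients by A.-M.~Brecan and H.~Franzen \cite{BF}. For quivers with one vertex, S.~Mozgovoy and M.~Reineke
\cite{MR} rederived the formula, as a statement on counting polynomials over finite fields, using Hall algebras and
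$\lambda$-rings.\\[2ex]
The aim of this paper is a proof for all quivers which needs neither the description of the fixed point components, nor
iterated localization, nor arithmetic. It is based on the period of a simple representation, the greatest common divisor
of the lengths of the cycles with non-zero trace (section \ref{periods}). At a torus fixed point, a given arrow occurs
with the same frequency in all these cycles. If the period is $1$, the frequencies are integers with sum $1$, so only one
arrow acts. For period $p$, the same observation applies to the $p$-fold cyclic covering of $Q$, and the fixed points are
just the cycles of length $p$ in $Q$. This is shown in section \ref{coverings}, together with a comparison of the simple
representations of $Q$ and of the covering. The Euler characteristics of the period strata then satisfy the divisor sum
identity which determines the numbers of primitive cycles (section \ref{computation}).\\[2ex]
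The other main result of \cite{R}, the description of the fixed point set, is not used. Since it follows quickly from the
same lemma on traces, we prove it separately in section \ref{fixedset}.\\[2ex]
Several ingredients have earlier sources. The use of localization, and of the weight of a cycle with non-zero trace,
comes from \cite{R}. Periods and the associated cyclic gradings occur in the work of R.~Bocklandt and S.~Symens \cite{BS},
and in the theory of matrix product states \cite{DCSP}. Proposition \ref{clifford} is a case of Clifford theory for graded
modules (see \cite{EK}, and the lemmas on blocking in \cite{DCSP}); we prove it in full. The principle that a torus
symmetry can force a non-trivial period underlies the proof of the Lieb--Schultz--Mattis theorem for matrix product states
in \cite{SWPC}. The contribution of the present paper is the use of the period to make the fixed point set finite,
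and the resulting computation.

\section{Projectivized moduli and the main results}\label{moduli}

Let $Q$ be a finite quiver with vertices $Q_0$ and arrows $Q_1$. A cycle is a closed path
$\omega=(\alpha_1,\ldots,\alpha_s)$ of length $\ell(\omega)=s\geq1$, with a marked starting point. Its weight
${\rm wt}(\omega)=\sum_k\alpha_k\in{\bf N}Q_1$ is the sum of its arrows, and its dimension vector in ${\bf N}Q_0$ is the
sum of their sources. A cycle is primitive if it is not a proper power. We write $C_d^{prim}(Q)$ for the set of rotation
classes of primitive cycles of dimension vector $d$, and $|d|$ for the sum of the entries of a vector $d$.\\[1ex]
Given $d\in{\bf N}Q_0$, let $V=\bigoplus_iV_i$ be a complex vector space with $\dim V_i=d_i$. The group
$G_d=\prod_i{\rm GL}(V_i)$ acts by conjugation on the space
$$R_d(Q)=\bigoplus_{\alpha:i\rightarrow i'}{\rm Hom}(V_i,V_{i'})$$
of representations $X=(X_\alpha)_\alpha$. A path $w$ acts on $V$ by an operator $X_w$; the paths of length zero act as the
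projections to the $V_i$. Gradings of $V$ are always understood to be given by gradings of the $V_i$. We call $X$
non-trivial if some $X_\alpha$ is non-zero. For $\lambda\in{\bf C}^*$ and $t$ in the torus $T_Q=({\bf C}^*)^{Q_1}$, put
$$\lambda X=(\lambda X_\alpha)_\alpha,\;\;\; t.X=(t_\alpha X_\alpha)_\alpha.$$
The variety $\PM_d^{simp}(Q)$ is the geometric quotient by $G_d$ of the open set of simple representations in the
projective space ${\bf P}R_d(Q)$. Its points are thus the classes $[X]$ of non-trivial simple representations, with
$[X]=[X']$ if and only if $X'\simeq\lambda X$ for some $\lambda$. It inherits the action of $T_Q$.\\[1ex]
We use Schur's lemma and two other textbook facts on simple modules \cite[Section 7]{L}:
\begin{description}
\item[(S1)] If $X$ is simple, the operators $X_w$ span ${\rm End}(V)$ (Burnside's theorem).
\item[(S2)] Simple representations of the same dimension vector are isomorphic if they have the same traces along all
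cycles.
\end{description}
The Euler characteristic with compact support $\chi_c$ is additive on finite partitions of a complex variety into
constructible sets, and has the following properties (see \cite{BB}, resp.~\cite[Chapter 4]{D}):
\begin{description}
\item[(E1)] If a torus $T$ acts on a variety $A$, then $\chi_c(A)=\chi_c(A^T)$.
\item[(E2)] If a map $A\rightarrow B$ of constructible sets has constructible graph, and all its fibres have $m$
elements, then $\chi_c(A)=m\chi_c(B)$.
\end{description}

The theorem to be proved is \cite[Theorem 2.6]{R}:

\begin{theorem}\label{euler} For every finite quiver $Q$ and every $d\in{\bf N}Q_0$,
$$\chi_c(\PM_d^{simp}(Q))=|C_d^{prim}(Q)|.$$
\end{theorem}

Both sets are empty for $d=0$, so we assume $d\not=0$ from now on.

\section{Traces and periods}\label{periods}

In this section, $X$ is a non-trivial simple representation of dimension vector $d$. Let $\Omega(X)$ be the set of cycles
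$\omega$ with ${\rm tr}(X_\omega)\not=0$. It depends only on the $T_Q$-orbit of $[X]$.

\begin{lemma}\label{traces}\mbox{}
\begin{enumerate}
\item If $X_\alpha\not=0$, then $\alpha$ occurs in a cycle of $\Omega(X)$. In particular, $\Omega(X)\not=\emptyset$.
\item The point $[X]$ is $T_Q$-fixed if and only if ${\rm wt}(\omega)/\ell(\omega)$ is the same for all
$\omega\in\Omega(X)$.
\item Suppose $t.X\simeq X$, and let $H\subset{\bf C}^*$ be the group generated by the $t_\alpha$. Then there is a grading
$V=\bigoplus_{h\in H}V^h$ with $X_\alpha V^h\subset V^{t_\alpha h}$.
\end{enumerate}
\end{lemma}

\proof 1. By (S1) and non-degeneracy of the trace form, ${\rm tr}(X_wX_\alpha)\not=0$ for some path $w$. Then $\alpha$
followed by $w$ is a cycle in $\Omega(X)$.\\[1ex]
2. If $[X]$ is fixed, doubling the single map $X_\alpha$ gives a representation isomorphic to some $\lambda X$. Comparing
traces, $2^{{\rm wt}(\omega)_\alpha}=\lambda^{\ell(\omega)}$, so ${\rm wt}(\omega)_\alpha/\ell(\omega)=\log_2|\lambda|$ for
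all $\omega\in\Omega(X)$. Conversely, if the ratio is a constant vector $c$ and $t_\alpha=\exp(u_\alpha)$, then
$t.X\simeq\exp(\sum_\alpha c_\alpha u_\alpha)X$ by (S2).\\[1ex]
3. Choose $g\in G_d$ with $gX_\alpha=t_\alpha X_\alpha g$ for all $\alpha$, and rescale it to have the eigenvalue $1$. Its
eigenspaces satisfy $X_\alpha V^h\subset V^{t_\alpha h}$. Thus $\bigoplus_{h\in H}V^h$ is a non-zero subrepresentation,
and equals $V$.\hb

\begin{definition} The period of $X$ is $m={\rm gcd}(\ell(\omega)\, :\, \omega\in\Omega(X))$. The set of points of
period $m$ in $\PM_d^{simp}(Q)$ is denoted by $P_d^m(Q)$.
\end{definition}

Write $\mu_m$ for the group of $m$-th roots of unity. If $X$ has period $m$, then (S2) gives
\begin{equation}\lambda X\simeq X\;\Longleftrightarrow\;\lambda\in\mu_m.\label{stab}\end{equation}
Applying Lemma \ref{traces}(3) with all $t_\alpha$ equal to a generator of $\mu_m$, we get a grading
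\begin{equation}V=\bigoplus_{l\in{\bf Z}/m}V^l,\;\;\; X_\alpha V^l\subset V^{l+1}.\label{grading}\end{equation}
No $V^l$ is annihilated by all arrows: otherwise all paths of length at least $m$ would act as zero, including those in
$\Omega(X)$. In particular, $m\leq|d|$. Divisibility of the period by a given integer is a closed condition, being the
vanishing of certain traces. So $P_d^1(Q),\ldots,P_d^{|d|}(Q)$ form a partition of $\PM_d^{simp}(Q)$ into locally closed
$T_Q$-stable subsets.

\section{Localization on cyclic coverings}\label{coverings}

Fix $p\geq1$. The quiver $Q^{(p)}$ has vertices $Q_0\times{\bf Z}/p$, and an arrow
$$(\alpha,j):(i,j)\rightarrow(i',j+1)$$
for each $\alpha:i\rightarrow i'$ and each $j\in{\bf Z}/p$; we call $j$ the level of this arrow. Its representations are
the ${\bf Z}/p$-graded representations of $Q$ in which the arrows have degree $1$. Define $Z_d^p$ as the finite disjoint
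union of the varieties $P_e^p(Q^{(p)})$ over all dimension vectors $e$ with $\sum_je_{i,j}=d_i$ for all $i$. It thus
consists of the classes of simple representations of $Q^{(p)}$ which have period exactly $p$, and dimension vector $d$
over $Q$.

\begin{proposition}\label{finite} The $T_{Q^{(p)}}$-fixed points of $Z_d^p$ are in bijection with the cycles in $Q$ of
length $p$ and dimension vector $d$.
\end{proposition}

\proof Such a cycle lifts uniquely to a cycle $\gamma$ of length $p$ in $Q^{(p)}$ starting at level $0$. Let $S_\gamma$
consist of ${\bf C}$ at the $p$ vertices of $\gamma$, identity maps on its arrows, and zero elsewhere. It is simple of
period $p$, and the $[S_\gamma]$ are distinct fixed points of $Z_d^p$.\\[1ex]
Conversely, let $[Y]\in Z_d^p$ be fixed. By Lemma \ref{traces}(2), each arrow $a$ of $Q^{(p)}$ occurs exactly
$c_a\ell(\omega)$ times in every $\omega\in\Omega(Y)$, for some constant $c_a\geq0$. The lengths $\ell(\omega)$ have
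greatest common divisor $p$, so $pc_a$ is an integer. A cycle passes through all $p$ levels equally often, so
$$\sum_{a\ {\rm of\ level}\ j}pc_a=1\;\;\;\mbox{ for every }j.$$
Hence there is exactly one arrow $a_j$ of each level $j$ with $c_{a_j}\not=0$. All other arrows act as zero, by Lemma
\ref{traces}(1).\\[1ex]
Since $\Omega(Y)\not=\emptyset$, the sequence $\gamma=(a_0,\ldots,a_{p-1})$ is a cycle and $Y_\gamma$ is not nilpotent.
After rescaling $Y$, we find $v\not=0$ with $Y_\gamma v=v$. The successive images of $v$ along $\gamma$ span a
subrepresentation isomorphic to $S_\gamma$, which is all of $Y$ by simplicity.\hb

To compare $Z_d^p$ with the moduli for $Q$, we say that a representation $Y$ of $Q^{(p)}$ lies over a representation $X$
of $Q$ if ${\rm Hom}_Q(Y,X)\not=0$, the grading of $Y$ being forgotten.

\begin{proposition}\label{clifford} Every non-trivial simple representation $Y$ of $Q^{(p)}$ lies over a non-trivial
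simple representation $X$ of $Q$, and $[Y]\mapsto[X]$ is a well-defined map. If $[X]\in P_e^m(Q)$ and $k={\rm gcd}(m,p)$,
the fibre over $[X]$ has exactly $k$ points. They have period ${\rm lcm}(m,p)$, and dimension vector $\frac{p}{k}e$ over
$Q$.
\end{proposition}

\proof For a representation $X$ of $Q$ on $V$, let $\widetilde{X}$ be the representation of $Q^{(p)}$ on
$V\otimes{\bf C}[z]/(z^p-1)$, graded by the powers of $z$, with $\alpha$ acting as $X_\alpha\otimes z$. Setting $z=1$
identifies ${\rm Hom}_{Q^{(p)}}(Y,\widetilde{X})$ with ${\rm Hom}_Q(Y,X)$. Thus a simple $Y$ lies over $X$ if and only if
it embeds into $\widetilde{X}$. Diagonalizing $z$ shows that $\widetilde{X}\simeq\bigoplus_{\zeta\in\mu_p}\zeta X$ over
$Q$, and therefore
\begin{equation}{\rm Hom}_{Q^{(p)}}(\widetilde{X},\widetilde{X'})\simeq
\bigoplus_{\zeta\in\mu_p}{\rm Hom}_Q(\zeta X,X').\label{hom}\end{equation}
Now let $[X]\in P_e^m(Q)$. Then $\widetilde{X}$ is semisimple over $Q$. It is so over $Q^{(p)}$ as well, since the degree
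zero component of a $Q$-linear projection onto a graded subrepresentation is again such a projection. By (\ref{stab}) and
(\ref{hom}), its endomorphism algebra over $Q^{(p)}$ has dimension $k$. But the grading (\ref{grading}) splits
$\widetilde{X}$ into the $k$ non-trivial summands
$$Y_r=\bigoplus_{l-j\,\equiv\, r\bmod k}V^l\otimes z^j\;\;\;\;\;(r\in{\bf Z}/k),$$
each of dimension vector $\frac{p}{k}e$ over $Q$. These must therefore be simple and pairwise non-isomorphic, and they are
all the simple representations lying over $X$.\\[1ex]
The gradings of $Y_r$ by $l$ and by $j$ show that $\lambda Y_r\simeq Y_r$ for $\lambda\in\mu_m\mu_p$. Conversely, if
$\lambda Y_r\simeq Y_s$, then $\widetilde{\lambda X}$ and $\widetilde{X}$ have a common summand, so
$\lambda\in\mu_m\mu_p$ by (\ref{hom}) and (\ref{stab}), and hence $r=s$. Thus the $k$ points $[Y_r]$ are distinct, and
by (\ref{stab}) their period is $|\mu_m\mu_p|={\rm lcm}(m,p)$.\\[1ex]
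Finally, any non-trivial simple $Y$ has a simple quotient $X$ over $Q$, which is non-trivial because $Y$ embeds into
$\widetilde{X}$. If $\lambda Y$ lies over a simple $X'$, then $\widetilde{\lambda X}$ and $\widetilde{X'}$ have a common
summand, and (\ref{hom}) gives $[X']=[X]$.\hb

\section{The Euler characteristic of the strata}\label{computation}

Theorem \ref{euler} follows by summing the next statement over all periods $p$.

\begin{theorem}\label{strata} We have $\chi_c(P_d^p(Q))=|C_d^{prim}(Q)|$ if $p=|d|$, and $\chi_c(P_d^p(Q))=0$ otherwise.
\end{theorem}

\proof Since ${\rm lcm}(m,p)=p$ if and only if $m$ divides $p$, Proposition \ref{clifford} gives a map
$$Z_d^p\longrightarrow\coprod_{m|p}P_{md/p}^m(Q)$$
whose fibres over the $m$-th term have $m$ elements; terms for which $md/p$ is not integral are omitted. Its graph is
constructible by Chevalley's theorem, because ${\rm Hom}_Q(Y,X)\not=0$ is a closed condition on pairs of representations.
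Let $N_d^p$ be the number of cycles in $Q$ of length $p$ and dimension vector $d$. By (E2), (E1) and Proposition
\ref{finite},
\begin{equation}\sum_{m|p}m\cdot\chi_c(P_{md/p}^m(Q))=\chi_c(Z_d^p)=N_d^p.\label{necklace}\end{equation}
Let $c_e^m$ be the number of rotation classes of primitive cycles of length $m$ and dimension vector $e$. Every cycle is a
power of a unique primitive cycle, and a primitive cycle of length $m$ has $m$ distinct rotations. So we also have
$$\sum_{m|p}m\cdot c_{md/p}^m=N_d^p.$$
Induction on $p$ yields $\chi_c(P_d^p(Q))=c_d^p$. This is the claim, since a cycle of dimension vector $d$ has
length $|d|$.\hb

\section{The fixed point set of the original torus}\label{fixedset}

This section is independent of sections \ref{coverings} and \ref{computation}. Let $\nu\in{\bf N}Q_1$ be indivisible, that
is, with coprime entries, and put $\Lambda={\bf Z}Q_1/{\bf Z}\nu$. Write $\overline{\alpha}\in\Lambda$ for the class of an
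arrow. The quiver $\widehat{Q}_\nu$ has vertices $Q_0\times\Lambda$ and an arrow
$(i,x)\rightarrow(i',x+\overline{\alpha})$ for each $\alpha:i\rightarrow i'$ and $x\in\Lambda$. Its representations are the
$\Lambda$-graded representations of $Q$ in which $\alpha$ has degree $\overline{\alpha}$. A dimension vector $\widehat{d}$
lifts $d$ if $\sum_x\widehat{d}_{i,x}=d_i$ for all $i$. The torsion free group $\Lambda$ acts freely on the lifts by
translation. We recover \cite[Theorem 2.7]{R}:

\begin{theorem} Forgetting the grading defines an isomorphism of varieties
$$\coprod_{\nu,\widehat{d}}\PM_{\widehat{d}}^{simp}(\widehat{Q}_\nu)\stackrel{\sim}{\longrightarrow}\PM_d^{simp}(Q)^{T_Q},$$
with $\nu$ indivisible and one $\widehat{d}$ chosen from each translation class of lifts of $d$.
\end{theorem}

\proof Let $F_\nu$ be the set of non-trivial simple $X\in R_d(Q)$ with ${\rm wt}(\omega)\in{\bf N}\nu$ for all
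$\omega\in\Omega(X)$. These sets are disjoint, and closed among the non-trivial simple representations. Only finitely many
are non-empty, since $|\nu|$ divides the period. By Lemma \ref{traces}(2), the fixed point set is the disjoint union of
their quotients by $G_d\times{\bf C}^*$. We fix $\nu$ and identify $\Lambda$ with a subgroup of ${\bf R}$.\\[1ex]
A non-trivial simple representation of $\widehat{Q}_\nu$ remains simple over $Q$. Indeed, if $U$ is a subrepresentation
over $Q$, the top degree components of the elements of the $U_i$ span a graded subrepresentation of the same dimension.
(This is an elementary form of the use of Borel's fixed point theorem in \cite{W}.) The representation belongs to
$F_\nu$, because an operator of non-zero degree has trace zero. So forgetting the grading defines a morphism as stated.\\[1ex]
For $X\in F_\nu$ and $t_\alpha=\exp(\overline{\alpha})$, we have $t.X\simeq X$ by (S2). Hence $X$ admits a
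$\Lambda$-grading by Lemma \ref{traces}(3). Let $D$ be the traceless part of the operator multiplying each homogeneous
vector by its degree. By Schur's lemma, $D$ is the only solution in $\bigoplus_i{\rm End}(V_i)$ of the linear system
$$DX_\alpha-X_\alpha D=\overline{\alpha}X_\alpha\;\;(\alpha\in Q_1),\;\;\;\;{\rm tr}(D)=0.$$
The grading is therefore unique up to translation, and the morphism is bijective.\\[1ex]
By Cramer's rule, $D$ is a regular function of $X\in F_\nu$. It is diagonalizable with eigenvalues in the countable set
$\frac{1}{|d|}\Lambda$. Its characteristic polynomial on each $V_i$ is thus locally constant, and its eigenspaces form
vector bundles on $F_\nu$. Writing the $X_\alpha$ in local frames of these bundles shows that the inverse map is regular
when pulled back to $F_\nu$. It descends to a morphism on the quotient.\hb

\section{Comments}

The torus of $Q^{(p)}$ preserves the period, but it need not preserve simplicity of the underlying representation of $Q$.
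For this reason we localize in all of $Z_d^p$, and the proper divisors of $p$ appear in (\ref{necklace}). They match the
cycles which are not primitive. For a primitive cycle, $S_\gamma$ is, over $Q$, the string representation of
\cite[Definition 6.1]{R}.\\[1ex]
\example Let $Q$ have one vertex and $n$ loops. A point of $Z_d^d$ has a one-dimensional space at each level, and a
non-zero $n$-tuple of scalars leading from each level to the next. Thus $Z_d^d\simeq({\bf P}^{n-1})^d$, and the map of
section \ref{computation} sends a $d$-tuple to its orbit under rotation. Formula (\ref{necklace}) becomes
$$n^d=\sum_{m|d}m\cdot\chi_c(\PM_m^{simp}(Q)),$$
the classical identity for the numbers of primitive necklaces. For $n=2$ and $d=4$ it reads
$16=1\cdot2+2\cdot1+4\cdot3$. The last Euler characteristic, $3$, is obtained in \cite{R} from five fixed point components
and a further localization.

\end{document}
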